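\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\IR}{\mathbb R}
\newcommand{\br}{\mathbf r}
\newcommand{\tr}{\tilde{\mathbf r}}
\newcommand{\bn}{\mathbf n}
\newcommand{\tn}{\tilde{\mathbf n}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lin}{\operatorname{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[The local Mazur--Ulam property]{Every strictly convex Banach space of finite dimension\\ at least three has the local Mazur--Ulam property}
\author{Claude}
\date{Autonomous unpublished manuscript}

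\begin{document}

\begin{abstract}
We say that a Banach space has the {\em local Mazur--Ulam property} if all isometries from connected open pieces of its unit sphere onto open pieces of other unit spheres are affine. We prove that every strictly convex space of finite dimension at least $3$ has this property. No differentiability of the norm is assumed, the pieces can be arbitrarily small, and only small distances need to be preserved. In dimension $2$ the property fails for some $C^\infty$ norm of positive curvature, but in a strictly convex plane a non-affine isometry can exist only on a $C^\infty$ arc.
\end{abstract}
\maketitle

\section{Introduction}

All Banach spaces in this paper are real. The theorem of Mazur and Ulam \cite{MU} says that an isometry of one Banach space onto another is affine. Mankiewicz \cite{Man} discovered that this rigidity is local: it persists for isometries between connected open sets, however small. Tingley \cite{Tingley} then turned to the unit sphere $S_X=\{x\in X:\|x\|=1\}$, which has no interior points, and asked whether each isometry of $S_X$ onto $S_Y$ is the restriction of a linear isometry. When this holds for all $Y$, the space $X$ is said to have the {\em Mazur--Ulam property}.

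Kadets and Mart\'\i n \cite{KM} established this property for finite-dimensional polyhedral spaces. The planar case was settled in four steps: Cabello S\'anchez \cite{San} treated planes that are not strictly convex, Banakh \cite{Ban} pairs of absolutely smooth planes, Banakh and Cabello S\'anchez \cite{BCS} non-smooth planes, and Banakh \cite{Ban2} the remaining ones. In 2026 Nakamura and Tanaka \cite{NT} showed that finite-dimensional spaces with isometric spheres are linearly isometric, and the preprint \cite{OAI} answered Tingley's question in full.

\begin{theorem}[\cite{OAI}]\label{t:global}
Every Banach space has the Mazur--Ulam property.
\end{theorem}

The last two works use the sphere as a whole: \cite{NT} integrates Jacobians over the unit ball, and \cite{OAI} studies a maximal defect of the radial extension. Theorem~\ref{t:global} is the spherical counterpart of the Mazur--Ulam theorem. The counterpart of Mankiewicz's theorem would be a positive answer to the following question.

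\begin{problem}\label{prob}
Let $f$ be an isometry of a connected open subset of $S_X$ onto an open subset of $S_Y$. Must $f$ be affine?
\end{problem}

Here a map on a subset of $X$ is called {\em affine} if it is the restriction of an affine map $X\to Y$. One cannot ask for a linear or isometric extension, since a small piece of the sphere does not see the whole norm (Example~\ref{ex:affine}).

\begin{definition}
A Banach space $X$ has the {\em local Mazur--Ulam property} if every isometry of a non-empty connected open subset of $S_X$ onto an open subset of the unit sphere of any Banach space $Y$ extends to an affine bijection $X\to Y$.
\end{definition}

A space is {\em strictly convex} if its unit sphere contains no non-degenerate segment. Without such an assumption Problem~\ref{prob} has a negative answer in every finite dimension $n\ge2$ (Example~\ref{ex:flat}). For strictly convex spaces, the closest earlier result that we know is due to Cabello S\'anchez; see also \cite{Ma} for a three-dimensional variant.

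\begin{theorem}[{\cite[Theorem 3.12]{San}}]\label{t:CS}
An isometry between the whole unit spheres of two finite-dimensional strictly convex spaces is linear as soon as it is linear on a non-empty open subset.
\end{theorem}

This spreads linearity from an open set but does not produce it. Our principal result does.

\begin{theorem}\label{t:main}
Every strictly convex Banach space of finite dimension at least $3$ has the local Mazur--Ulam property.
\end{theorem}

In fact, neither of the two sets has to lie on a sphere. By a {\em strictly convex hypersurface} we mean a non-empty connected open subset of $\partial K$, where $K$ is a compact convex set with non-empty interior whose boundary contains no non-degenerate segment. A map is a {\em local isometry} if each point of its domain has a neighborhood on which the map preserves the distances given by the norms.

\begin{theorem}\label{t:hyp}
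Let $X,Y$ be Banach spaces of the same finite dimension $n\ge 3$, with $X$ strictly convex. Every local isometry $f:\Sigma\to Y$ defined on a strictly convex hypersurface $\Sigma\subset X$ extends to a unique affine bijection $X\to Y$.
\end{theorem}

Consequently, the conclusion of Theorem~\ref{t:global} can be drawn from very little data. In the first case below, $U$ may be an arbitrarily thin neighborhood of a single curve.

\begin{corollary}\label{c:linear}
Let $X,Y$ be as in Theorem~\ref{t:hyp}, and let $U$ be a non-empty connected open subset of $S_X$. A local isometry $f:U\to S_Y$ extends to a linear isometry of $X$ onto $Y$ in each of the following cases:
\begin{enumerate}
\item $U$ contains two opposite points;
\item the norms of $X$ and $Y$ are real-analytic outside the origin.
\end{enumerate}
\end{corollary}

The plane, where Tingley's question was first answered, turns out to be exceptional.

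\begin{theorem}\label{t:plane}
\begin{enumerate}
\item There is a $2$-dimensional Banach space without the local Mazur--Ulam property whose unit sphere is a $C^\infty$ curve of positive curvature.
\item Let $X$ be a strictly convex $2$-dimensional Banach space and $U\subseteq S_X$ a connected open set which is not a $C^\infty$ curve. Then every local isometry from $U$ to a $2$-dimensional Banach space is affine.
\end{enumerate}
\end{theorem}

For strictly convex planes, the second statement localizes the theorem of \cite{BCS} and replaces a corner by any failure of infinite differentiability.

The proof of Theorem~\ref{t:hyp} has two parts. In Sections~\ref{s:proj} and \ref{s:smooth} we show that a non-affine local isometry forces the hypersurface and the map to be $C^\infty$. In Sections~\ref{s:chords}--\ref{s:euclid} we exclude the smooth case when $n\ge3$, still without assuming any differentiability of the norms. The key fact is that parallel projections along corresponding chords differ by an operator with real spectrum (Proposition~\ref{p:real}). Section~\ref{s:ex} contains the examples, and Section~\ref{s:proof} puts the pieces together.

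\begin{remark}
The principle that irregularity of a sphere produces rigidity comes from \cite{BCS,Ban2}. Gaining derivatives by integrating a functional equation in one variable is a classical device, see \cite{Jar}. None of the results on Tingley's problem quoted above is used in our proofs. The infinite-dimensional strictly convex case of Problem~\ref{prob} is not settled here.
\end{remark}

\section{Central projections of a strictly convex hypersurface}\label{s:proj}

In Sections~\ref{s:proj}--\ref{s:euclid}, $X$ and $Y$ are Banach spaces of the same finite dimension $n\ge2$, the space $X$ is strictly convex, $\Sigma\subseteq\partial K$ is a strictly convex hypersurface in $X$, and $f:\Sigma\to Y$ is a local isometry. When the norms of $X$ and $Y$ are differentiated, we denote them by $N$ and $\tilde N$.

A functional $\xi$ {\em norms} a vector $x$ if $\|\xi\|=1$ and $\xi(x)=\|x\|$. The derivative $dN(x)$ exists for almost all $x$, norms $x$, and is continuous on the set where it exists. The distributional Hessian $d^2N$ is a Radon measure with values in the positive semidefinite forms, see \cite[\S6.3]{EG}. The same is true of $\tilde N$. Strict convexity of $X$ will be used in two forms:
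\begin{itemize}
\item[(S1)] two non-zero vectors with a common norming functional are positive multiples of each other;
\item[(S2)] $N$ is not constant on any non-degenerate segment.
\end{itemize}
We also note that if $dN(z)w\le l$ for almost all $z$ in an open set, then $N(z+sw)\le N(z)+sl$ whenever $s>0$ and the segment $[z,z+sw]$ lies in this set. This follows by mollification.

Each point of $\Sigma$ has a neighborhood $\br(\Omega)$ on which $f$ preserves distances, where
$$\br:\Omega\to\Sigma,\qquad \br(a)=a+u(a)\bn .$$
Here $\Omega$ is an open ball in a linear hyperplane $H\subset X$, $\bn\in X\setminus H$, and $u:\Omega\to\IR$ is Lipschitz and strictly convex. We call $\br$ a {\em chart} and put $\tr=f\circ\br$. Both maps are bi-Lipschitz onto their images, and
\begin{equation}\label{eq:iso}
\|\br(a)-\br(b)\|=\|\tr(a)-\tr(b)\|\qquad(a,b\in\Omega).
\end{equation}

The first lemma says that no chord is tangent at its endpoint.

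\begin{lemma}\label{l:trans}
Let $\mathbf c$ be either $\br$ or $\tr$, and let $a,b\in\Omega$ be distinct. There are no sequences $b'_k\ne b''_k$ converging to $b$ such that
$$\frac{\mathbf c(b'_k)-\mathbf c(b''_k)}{\|\mathbf c(b'_k)-\mathbf c(b''_k)\|}\longrightarrow\frac{\mathbf c(a)-\mathbf c(b)}{\|\mathbf c(a)-\mathbf c(b)\|}.$$
\end{lemma}

\begin{proof}
Assume that such sequences exist, and put
$$v=\br(a)-\br(b),\qquad p_k=\br(a)-\br(b'_k),\qquad q_k=\br(b'_k)-\br(b''_k).$$
Define $\tilde v,\tilde p_k,\tilde q_k$ in the same way from $\tr$.

Let $\mathbf c=\br$. The points $\br(b''_k)+\frac12\|v\|\,q_k/\|q_k\|$ converge to the midpoint of $[\br(a),\br(b)]$, which is interior to $K$. So for large $k$ the point $\br(b'_k)$ lies strictly between $\br(b''_k)\in K$ and an interior point of $K$. This contradicts $\br(b'_k)\in\partial K$.

Let $\mathbf c=\tr$. Choose functionals $\tilde\xi_k$ norming $\tilde p_k$ and $\xi_k$ norming $p_k+q_k$. By \eqref{eq:iso},
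$$\tilde\xi_k(\tilde q_k)\le\|\tilde p_k+\tilde q_k\|-\|\tilde p_k\|=\|p_k+q_k\|-\|p_k\|\le\xi_k(q_k).$$
Divide by $\|\tilde q_k\|=\|q_k\|$. The left side tends to $1$, because $\tilde p_k\to\tilde v$ and $\tilde q_k/\|\tilde q_k\|\to\tilde v/\|\tilde v\|$. Along a subsequence, $\xi_k\to\xi$ and $q_k/\|q_k\|\to w$. The functional $\xi$ norms both $v$ and $w$, so $w=v/\|v\|$ by (S1). This contradicts the first case.
\end{proof}

For the rest of this section fix distinct points $a,b_0\in\Omega$.

\begin{lemma}\label{l:cone}
There are open neighborhoods $V\subset\Omega$ of $b_0$, $O\subset X$ of $\br(a)$ and $\tilde O\subset Y$ of $\tr(a)$ with the following property. For every $x\in O$ the map
$$(0,\infty)\times V\to X,\qquad (t,b)\mapsto t\,(x-\br(b)),$$
is a locally bi-Lipschitz homeomorphism onto an open cone in $X\setminus\{0\}$, and it is a $C^k$ diffeomorphism if $\br$ is of class $C^k$, $k\ge1$. The same holds for $\tr$ and the points of $\tilde O$.
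\end{lemma}

\begin{proof}
The argument is the same for both maps. By Lemma~\ref{l:trans} and compactness, there are $O$, $V$ and $\delta>0$ such that
$$\|x-\br(b')\|\ge\delta\quad\mbox{and}\quad\dist\big(\br(b'')-\br(b'),\,\IR(x-\br(b'))\big)\ge\delta\|b'-b''\|$$
for $x\in O$ and $b',b''\in V$. Let $D$ be the norm of the vector
$$t'(x-\br(b'))-t''(x-\br(b''))=(t'-t'')(x-\br(b'))+t''(\br(b'')-\br(b')).$$
Then $t''\delta\|b'-b''\|\le D$, and hence $\delta|t'-t''|\le(1+\mathrm{Lip}(\br)/\delta)D$. So our map is injective and locally bi-Lipschitz. It is open by the invariance of domain. If it is $C^k$, then its derivative is invertible by the lower Lipschitz bound.
\end{proof}

The lemma remains true when the neighborhoods are made smaller. For $\varphi\in C_c^\infty(V)$ define the {\em averaged distances}
$$P_\varphi(x)=\int_V\|x-\br(b)\|\,\varphi(b)\,db\quad(x\in O),\qquad \tilde P_\varphi(y)=\int_V\|y-\tr(b)\|\,\varphi(b)\,db\quad(y\in\tilde O).$$
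They are smoother than the hypersurfaces, regardless of the regularity of the norms.

\begin{lemma}\label{l:P}
The function $P_\varphi$ is of class $C^1$, and
$$dP_\varphi(x)=\int_V dN(x-\br(b))\,\varphi(b)\,db.$$
If $\br$ is of class $C^k$, $k\ge1$, then $P_\varphi$ is of class $C^{k+1}$. The same holds for $\tilde P_\varphi$, with $\tilde N$ and $\tr$.
\end{lemma}

\begin{proof}
The points where $N$ is not differentiable form a cone of measure zero. By Lemma~\ref{l:cone}, for each $x\in O$ the derivative $dN(x-\br(b))$ exists for almost all $b\in V$. The first assertion now follows from the dominated convergence theorem.

Let $\br$ be of class $C^k$. Average the norms $z\mapsto N(Tz)$ against smooth probability densities on $GL(X)$ whose supports shrink to the identity. We obtain norms $N_j$ that are smooth outside the origin and converge to $N$ locally uniformly. Their Hessians are homogeneous of degree $-1$. Fix $\chi\in C_c^\infty(0,\infty)$ with $\int\chi=1$. The substitution $z=t(x-\br(b))$ gives
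\begin{align*}
\int_V d^2N_j(x-\br(b))\,\varphi(b)\,db&=\int_V\int_0^\infty d^2N_j\big(t(x-\br(b))\big)\,t\chi(t)\varphi(b)\,dt\,db\\
&=\int_X\kappa(x,z)\,d^2N_j(z)\,dz .
\end{align*}
The kernel $\kappa$ is $t\chi(t)\varphi(b)$ divided by the absolute value of the Jacobian, extended by zero. It does not depend on $j$ and is of class $C^{k-1}$ on $O\times X$. Its support in $z$ is compact, locally uniformly in $x$.

The positive semidefinite measures $d^2N_j$ converge to $d^2N$ as distributions, and therefore also against continuous compactly supported functions. Passing to the limit, we see that the distributional Hessian of $P_\varphi$ is the $C^{k-1}$ function $x\mapsto\int_X\kappa(x,z)\,d^2N(dz)$. Thus $P_\varphi$ is of class $C^{k+1}$. Strict convexity of the norm was not used in this proof, so it applies to $\tilde P_\varphi$ too.
\end{proof}

The second assertion of the next lemma is a version of \cite[Proposition 3.9]{San}.

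\begin{lemma}\label{l:coord}
Every functional in $X^*$ equals $dP_\varphi(\br(a))$ for some $\varphi\in C^\infty_c(V)$. There is a neighborhood of $\br(a)$ in $X$ whose points are distinguished from each other by their distances to the points of $\br(V)$.
\end{lemma}

\begin{proof}
The functionals $dP_\varphi(\br(a))$ form a linear subspace of $X^*$. If all of them vanish on a vector $w\ne0$, then $dN(z)w=0$ for almost all $z$ in the open cone generated by $\br(a)-\br(V)$. Then $N$ is constant on a segment parallel to $w$, contrary to (S2). So the subspace is $X^*$, and some $n$ of the functions $P_\varphi$ form a $C^1$ coordinate system near $\br(a)$.
\end{proof}

\section{Smoothness of non-affine isometries}\label{s:smooth}

We begin with a local form of Theorem~\ref{t:CS}, proved along the lines of \cite{San}.

\begin{lemma}\label{l:spread}
If $f$ coincides with an affine map $\Lambda:X\to Y$ on a non-empty open subset of $\Sigma$, then $\Lambda$ is bijective and $f=\Lambda$ on $\Sigma$.
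\end{lemma}

\begin{proof}
Let $L$ be the linear part of $\Lambda$, and let $\Sigma_0$ be the interior in $\Sigma$ of the set $\{f=\Lambda\}$. Take $x_0\in\Sigma$ in the closure of $\Sigma_0$ and a chart with $x_0=\br(a)$. Then $f(x_0)=\Lambda(x_0)$. Choose $b_0\ne a$ and $V$ as in Lemma~\ref{l:cone} so that $\br(V)\subset\Sigma_0$.

By \eqref{eq:iso}, $L$ preserves the norm on the open cone $\mathcal C$ generated by $x_0-\br(V)$. By (S2), $L$ has trivial kernel, so $\Lambda$ is bijective. Shrink $V$ and then $O$ so that $O-\br(V)\subset\mathcal C$ and the points of $O$ are distinguished by their distances to $\br(V)$. If $x\in\Sigma$ is close enough to $x_0$, then $x$ and $z=\Lambda^{-1}(f(x))$ belong to $O$, and
$$\|z-\br(b)\|=\|L(z-\br(b))\|=\|f(x)-f(\br(b))\|=\|x-\br(b)\|\qquad(b\in V).$$
Hence $z=x$. Thus $x_0\in\Sigma_0$, and $\Sigma_0=\Sigma$ by connectedness.
\end{proof}

\begin{proposition}\label{p:smooth}
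If $f$ is not affine, then for every chart the maps $\br$ and $\tr$ are of class $C^\infty$.
\end{proposition}

\begin{proof}
Fix $a\in\Omega$, choose $b_0\ne a$ and $V$ as in Lemma~\ref{l:cone}, and consider the linear space
$$W=\big\{\big(dP_\varphi(\br(a)),\,d\tilde P_\varphi(\tr(a))\big):\varphi\in C_c^\infty(V)\big\}\subseteq X^*\times Y^*.$$
By Lemma~\ref{l:coord} it projects onto $X^*$. We claim that $\dim W\ge n+1$.

Otherwise $W$ is the graph of a map $\xi\mapsto\xi\circ M$, where $M:Y\to X$ is linear. Put $p(b)=\br(a)-\br(b)$ and $\tilde p(b)=\tr(a)-\tr(b)$. By Lemma~\ref{l:P},
$$d\tilde N(\tilde p(b))=dN(p(b))\circ M$$
for all $b$ in a set $V'\subseteq V$ of full measure. Fix $b\in V'$ and write $p=p(b)$, $q=M\tilde p(b)$ and $l=\|p\|=\|\tilde p(b)\|$. For every $b'\in V'$,
$$dN(p(b'))\,q=d\tilde N(\tilde p(b'))\,\tilde p(b)\le l,$$
with equality for $b'=b$. So $dN(z)q\le l$ for almost all $z$ in the open cone generated by $p(V)$. For small $s>0$ it follows that
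$$\|p+sq\|\le l+sl=dN(p)(p+sq).$$
Thus $dN(p)$ norms $p+sq$, and (S1) gives $p+sq=(1+s)p$, that is, $q=p$. By continuity, $M\tilde p(b)=p(b)$ for all $b\in V$. The vectors $p(b)$ span $X$, so $M$ is invertible and $f$ is affine on $\br(V)$. By Lemma~\ref{l:spread}, $f$ is affine. This contradiction proves the claim.

Choose $\varphi_1,\dots,\varphi_{n+1}$ that give linearly independent elements of $W$. Suppose that $\br$ and $\tr$ are of class $C^k$ on $\Omega$; for $k=0$ this is known. By Lemma~\ref{l:P} and the implicit function theorem, the equations
$$P_{\varphi_i}(x)=\tilde P_{\varphi_i}(y)\qquad(1\le i\le n+1)$$
define, near $(\br(a),\tr(a))$, a $C^{k+1}$ submanifold $\mathcal M\subset X\times Y$ of dimension $n-1$.

By \eqref{eq:iso}, the injective Lipschitz map $\Gamma=(\br,\tr)$ sends a neighborhood of $a$ into $\mathcal M$. By the invariance of domain, its image is open in $\mathcal M$. The inverse of $\Gamma$ is the restriction of the linear map taking $(x,y)$ to the $H$-component of $x$. Since $\Gamma$ is Lipschitz, this linear map is injective on the tangent spaces of $\mathcal M$ near $\Gamma(a)$. Hence $\Gamma$ is of class $C^{k+1}$ near $a$. As $a$ was arbitrary, induction on $k$ completes the proof.
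\end{proof}

\section{Projections along chords}\label{s:chords}

In Sections~\ref{s:chords}--\ref{s:euclid} we assume that $n\ge3$ and that $\br,\tr$ are of class $C^\infty$. Being bi-Lipschitz, they are immersions. Denote their tangent hyperplanes by $T_a=d\br_a(H)$ and $\tilde T_a=d\tr_a(H)$.

\begin{lemma}\label{l:forms}
After replacing $\Omega$ by a suitable ball inside it, we have the following.
\begin{enumerate}
\item There is a vector $\tn\in Y$, lying in no $\tilde T_a$, such that
$$d^2\br_a(p,q)=h_a(p,q)\,\bn,\qquad d^2\tr_a(p,q)=d\tr_a\big(C_a(p,q)\big)+\tilde h_a(p,q)\,\tn,$$
where $h_a,\tilde h_a$ are positive definite symmetric forms on $H$ and $C_a:H\times H\to H$ is symmetric and bilinear. All three depend smoothly on $a$.
\item The maps $a\mapsto T_a$ and $a\mapsto\tilde T_a$ are injective and open, as maps into the spaces of linear hyperplanes of $X$ and $Y$.
\end{enumerate}
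\end{lemma}

\begin{proof}
A small piece of $\tr(\Omega)$ is the graph, in some direction $\tn$, of a smooth function $\tilde u$ on a ball in a hyperplane of $Y$. By Lemma~\ref{l:trans},
$$\tilde u(s')-\tilde u(s)-d\tilde u_s(s'-s)\ne0\qquad\mbox{for }s\ne s'.$$
Pairs of distinct points of a ball of dimension $n-1\ge2$ form a connected set, so this expression has constant sign. Changing the sign of $\tn$ if necessary, we conclude that $\tilde u$ is strictly convex.

The gradient of a smooth strictly convex function is injective. By the constant rank theorem, its Hessian is therefore positive definite on a dense open set. Now $h_a=d^2u_a$, while $\tilde h_a$ is the pull-back of $d^2\tilde u$ by a local diffeomorphism. Any small ball on which both forms are positive definite has the required properties.
\end{proof}

From now on $\Omega$ is such a ball. Let $a,b\in\Omega$ be distinct. By Lemma~\ref{l:trans}, the chord $\br(b)-\br(a)$ lies neither in $T_a$ nor in $T_b$, and similarly for $\tr$. So the conditions
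$$d\br_b(\sigma p)-d\br_a(p)\in\IR\,(\br(b)-\br(a)),\qquad d\tr_b(\tilde\sigma p)-d\tr_a(p)\in\IR\,(\tr(b)-\tr(a))$$
define invertible operators $\sigma=\sigma(a,b)$ and $\tilde\sigma=\tilde\sigma(a,b)$ on $H$, depending smoothly on $(a,b)$. Put
$$A(a,b)=\sigma^{-1}\tilde\sigma .$$
This operator is the identity if $f$ is affine. Its definition does not involve the norms, but the norms constrain its spectrum.

\begin{proposition}\label{p:real}
All eigenvalues of $A(a,b)$ are real.
\end{proposition}

\begin{proof}
On the set $\mathcal O=\{(a,b)\in\Omega\times\Omega:a\ne b\}$ consider the maps $\Phi(a,b)=\br(b)-\br(a)$ and $\tilde\Phi(a,b)=\tr(b)-\tr(a)$. They are submersions, because $T_a\ne T_b$ and $\tilde T_a\ne\tilde T_b$. Distributions can be pulled back by a submersion, and the chain rule remains valid, see \cite[\S6.1]{Hor}. In coordinates in which the submersion is a linear projection, the pull-back of a measure is its product with Lebesgue measure.

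Let $G$ be the pull-back of $d^2N$ by $\Phi$. It is a measure on $\mathcal O$ with values in the positive semidefinite forms on $X$. Since $N$ is positively homogeneous, $G(\Phi,\cdot)=0$. Define a measure $g$ with values in the forms on $H$ by
$$g(p,q)=G(d\br_ap,d\br_aq),$$
and define $\tilde g$ in the same way from $\tilde N$ and $\tr$. Differentiating $N\circ\Phi$ in $b$ along $q$ and in $a$ along $p$, we obtain
$$-G(d\br_ap,d\br_bq)=-g(p,\sigma^{-1}q).$$
As $N\circ\Phi=\tilde N\circ\tilde\Phi$, it follows that $g(p,\sigma^{-1}q)=\tilde g(p,\tilde\sigma^{-1}q)$. This is an identity between matrix-valued measures, and multiplying it by the smooth matrix $\tilde\sigma$ gives
\begin{equation}\label{eq:sym}
g(p,Aq)=\tilde g(p,q).
\end{equation}

Write $G=\hat G\mu$ and $g=\hat g\mu$, where $\mu$ is a positive scalar measure. The right side of \eqref{eq:sym} is symmetric in $p,q$. Hence at $\mu$-almost every point, $A$ preserves $\ker\hat g$ and induces a self-adjoint operator on the inner product space $H/\ker\hat g$. At such a point, any $A$-invariant subspace on which $A$ has no real eigenvalues is contained in $\ker\hat g$.

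Suppose that $A(a_0,b_0)$ has a non-real eigenvalue $\lambda$. Take small discs around $\lambda$ and $\bar\lambda$ that miss the real axis. The spectral projection of $A(a,b)$ for their union is real and depends smoothly on $(a,b)$ near $(a_0,b_0)$. Applying it to a fixed non-zero vector in its range at $(a_0,b_0)$, we get a smooth non-vanishing function $p(a,b)\in H$ near $(a_0,b_0)$ with $\hat g(p,p)=0$ $\mu$-almost everywhere. Since $\hat G$ is positive semidefinite, $G(d\br_ap,\cdot)=0$.

This means that the bounded measurable function $dN\circ\Phi$ has zero distributional derivative along the vector field $(p(a,b),0)$. Straightening the field, we see that $dN\circ\Phi$ is almost everywhere constant on almost every local trajectory. So there are $b$ and distinct $a',a''\ne b$ with
$$dN(\br(b)-\br(a'))=dN(\br(b)-\br(a'')).$$
By (S1), the three distinct points $\br(a'),\br(a''),\br(b)$ of $\partial K$ are collinear. This contradicts the strict convexity of $K$.
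\end{proof}

\section{Principal directions on the hypersurface}\label{s:principal}

We write $x\perp z$ if $\|x+tz\|\ge\|x\|$ for all $t\in\IR$ (Birkhoff orthogonality). This relation is closed and is preserved by scalar multiplication of either vector. By convexity, it holds whenever $\|x+tz\|=\|x\|+O(t^2)$ as $t\to0$.

\begin{lemma}\label{l:birk}
In a strictly convex space, let $x,y$ be linearly independent and $z\in\lin\{x,y\}$. If $x\perp z$ and $y\perp z$, then $z=0$.
\end{lemma}

\begin{proof}
Assume that $z\ne0$. Neither $x$ nor $y$ is a multiple of $z$, so some multiple of $y$ lies on the line $x+\IR z$. This point and $x$ are distinct, and both minimize the norm on the line. This contradicts (S2).
\end{proof}

Differentiating \eqref{eq:iso} on the diagonal shows that $\|d\br_ap\|=\|d\tr_ap\|$ for all $a\in\Omega$ and $p\in H$. Denote this number by $|p|_a$. It is a strictly convex norm on $H$.

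Fix $a\in\Omega$ and omit it from the notation. Orthogonality in $H$ will refer to the norm $|\cdot|$. Let $e,w,z\in H$. Expanding the identity $\|d\br_{a+tw}(e+tz)\|=\|d\tr_{a+tw}(e+tz)\|$ in $t$, we get
\begin{equation}\label{eq:first}
\big\|d\br(e+tz)+t\,h(e,w)\bn\big\|=\big\|d\tr\big(e+tz+tC(e,w)\big)+t\,\tilde h(e,w)\tn\big\|+O(t^2).
\end{equation}
Taking $z=0$ and using the symmetry of $C$, we obtain the following fact.

\begin{lemma}\label{l:conj}
If $h(e,w)=\tilde h(e,w)=0$, then $e\perp C(e,w)$ and $w\perp C(e,w)$.
\end{lemma}

Call a non-zero vector $e\in H$ {\em principal} if the functionals $h(e,\cdot)$ and $\tilde h(e,\cdot)$ are proportional.

\begin{lemma}\label{l:principal}
If $e$ is principal and $h(e,w)=0$, then $C(e,w)=0$.
\end{lemma}

\begin{proof}
Let $E=\ker h(e,\cdot)=\ker\tilde h(e,\cdot)$, so that $H=E\oplus\IR e$. Let $\rho$ be the reflection which fixes $E$ and sends $e$ to $-e$. The sign $\equiv$ will denote equality modulo $\IR e$. Define $B:E\to E$ by $Bw\equiv C(e,w)$. We first show that $B$ has real spectrum.

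For small $t\ne0$ let $\sigma_t,\tilde\sigma_t,A_t$ be the operators of Section~\ref{s:chords} for the pair $(a-te,a+te)$. The vector
$$v_t=\frac{\tr(a+te)-\tr(a-te)}{2t}$$
extends to a smooth even function of $t$, and $v_t=d\tr(e)+O(t^2)$. The vector $q=\tilde\sigma_tp$ is determined, together with a real number $\kappa$, by the equation $d\tr_{a+te}(q)-d\tr_{a-te}(p)=\kappa v_t$. Split this equation along $\tilde T_a$ and $\tn$, and divide the second component by $t$. We obtain
$$q-p+tC(e,p+q)-\kappa e=t^2R'_t(p,q,\kappa),\qquad \tilde h(e,p+q)=tR''_t(p,q,\kappa),$$
where $R'_t,R''_t$ are linear maps depending smoothly on $t$ near $0$. Since $\tilde h(e,e)>0$, at $t=0$ this linear system has a unique solution $(q,\kappa)$, with $q=\rho p$. Therefore $\tilde\sigma_t$ extends smoothly to $t=0$, with $\tilde\sigma_0=\rho$, and
$$\tilde\sigma_tp\equiv p-tC(e,p+\rho p)+O(t^2).$$
The same argument applied to $\br$ shows that $\sigma_t$ extends smoothly, with $\sigma_0=\rho$. Taking $H$-components in the definition of $\sigma_t$ gives $\sigma_tp\equiv p$ exactly. Hence $A_tp\equiv\tilde\sigma_tp$, the operator $A_0$ is the identity $I$, and the limit $A'=\lim_{t\to0}(A_t-I)/t$ exists and satisfies
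$$A'p\equiv-C(e,p+\rho p).$$
By Proposition~\ref{p:real} and the continuity of eigenvalues, $A'$ has real spectrum. The last formula shows that $A'$ preserves $\IR e$ and acts on $H/\IR e\cong E$ as $-2B$. So $B$ has real spectrum.

If $w\in E$ is an eigenvector of $B$, then $C(e,w)\in\lin\{e,w\}$. Lemmas~\ref{l:conj} and \ref{l:birk} give $C(e,w)=0$. Thus $B$ is nilpotent, and $C(e,\cdot)$ vanishes on $\ker B$. It remains to show that $B=0$.

If not, there is $w\in E$ with $w_0=Bw\ne0$ and $Bw_0=0$. Then $C(e,w_0)=0$, and $z=C(e,w)$ is a non-zero vector of $\lin\{e,w_0\}$. For every $s\in\IR$ we have $C(e,w+sw_0)=z$, so Lemma~\ref{l:conj} gives $e\perp z$ and $w+sw_0\perp z$. Dividing by $s$ and letting $s\to\infty$, we get $w_0\perp z$. This contradicts Lemma~\ref{l:birk}.
\end{proof}

\begin{lemma}\label{l:C}
There are vectors $c,\tilde c\in H$ such that $C(p,q)=h(p,q)\,c+\tilde h(p,q)\,\tilde c$ for all $p,q\in H$.
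\end{lemma}

\begin{proof}
Choose an $h$-orthonormal basis $e_1,\dots,e_{n-1}$ of $H$ which diagonalizes $\tilde h$. Put $\mu_i=\tilde h(e_i,e_i)$ and $c_i=C(e_i,e_i)$. Each $e_i$ is principal, so $C(e_i,e_j)=0$ for $i\ne j$ by Lemma~\ref{l:principal}.

Let $t_i$ be real numbers with $\sum t_i=\sum\mu_it_i=0$, and put $z=\sum t_ic_i$. Given $e=\sum x_ie_i$ with all $x_i\ne0$, take $w=\sum(t_i/x_i)e_i$. Then $h(e,w)=\tilde h(e,w)=0$ and $C(e,w)=z$, so $e\perp z$ by Lemma~\ref{l:conj}. Such vectors $e$ are dense in $H$. Hence $z\perp z$, which means that $z=0$.

Thus the linear map $(t_i)\mapsto\sum t_ic_i$ factors through the two functionals $\sum t_i$ and $\sum\mu_it_i$. In other words, $c_i=c+\mu_i\tilde c$ for some $c,\tilde c\in H$.
\end{proof}

We now let the point $a$ vary again.

\begin{proposition}\label{p:prop}
If the forms $h_a$ and $\tilde h_a$ are proportional for every $a\in\Omega$, then $f$ is affine on $\br(\Omega)$.
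\end{proposition}

\begin{proof}
By Lemmas~\ref{l:forms} and \ref{l:C}, there is a map $y:\Omega\to Y$ such that $\partial_i\partial_j\tr=(\partial_i\partial_ju)\,y$ in linear coordinates on $H$. It is smooth, since $\partial_1\partial_1u>0$. The symmetry of third derivatives gives
$$(\partial_i\partial_ju)\,\partial_ky=(\partial_k\partial_ju)\,\partial_iy\qquad\mbox{for all }i,j,k.$$
For $i\ne k$, the $i$-th and $k$-th rows of the Hessian of $u$ are linearly independent, so $\partial_iy=\partial_ky=0$. As $\dim H\ge2$, the map $y$ is constant. Then $\tr-uy$ has zero second derivative. Hence $\tr(a)$ is an affine function of $(a,u(a))$, that is, of $\br(a)$.
\end{proof}

\section{Hypersurfaces with non-proportional fundamental forms}\label{s:euclid}

In the remaining case we show that both norms are Euclidean in the directions of short chords. This step is a form of the local Blaschke--Kakutani theorem of Ivanov \cite{Iv} and Ivanov, Mamaev and Nordskova \cite{IMN}. We give a direct proof by means of holonomy, an idea familiar from Szab\'o's work \cite{Sz} on Berwald spaces.

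\begin{lemma}\label{l:quad}
Let $Z$ be a Banach space of finite dimension at least $3$, and let $\mathcal U$ be an open set of linear hyperplanes on each of which the norm is Euclidean. For every $T\in\mathcal U$ there is a quadratic form $Q$ on $Z$ such that $\|z\|^2=Q(z)$ on an open cone containing $T\setminus\{0\}$.
\end{lemma}

\begin{proof}
Fix $z_0\in T\setminus\{0\}$ and $w_0\in T\setminus\IR z_0$. If $z$ is close to $z_0$ and $w$ is close to $w_0$, then the line $z+\IR w$ lies in a member of $\mathcal U$. So $\|\cdot\|^2$ is a polynomial of degree at most $2$ on this line. Hence on a ball around $z_0$ the distributional derivative $\partial_w^3\|\cdot\|^2$ vanishes for all $w$ in an open set. By polarization, all third derivatives vanish there. Being homogeneous, $\|\cdot\|^2$ agrees on this ball with a quadratic form. The form does not depend on $z_0$, because $T\setminus\{0\}$ is connected.
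\end{proof}

\begin{proposition}\label{p:nonprop}
If the forms $h_a$ and $\tilde h_a$ are linearly independent for some $a\in\Omega$, then $f$ is affine on a non-empty open subset of $\Sigma$.
\end{proposition}

\begin{proof}
Shrink $\Omega$ to a ball on which the forms are independent. The vectors $c,\tilde c$ of Lemma~\ref{l:C} are then unique and depend smoothly on the point. Put
$$\nu=\bn-d\br(c),\qquad \nabla_pq=\partial_pq+h(p,q)\,c$$
for vector fields $p,q$ on $\Omega$. The field $\nu$ is nowhere tangent to $\Sigma$, the connection $\nabla$ is torsion-free, and
\begin{equation}\label{eq:gaussformula}
\partial_p\big(d\br(q)\big)=d\br(\nabla_pq)+h(p,q)\,\nu .
\end{equation}

{\em Step 1: $x\perp\nu(a)$ for every $x\in T_a$.} If $e\ne0$ is not principal, there is $w$ with $h(e,w)=1$ and $\tilde h(e,w)=0$. Then $C(e,w)=c$, and \eqref{eq:first} with $z=-c$ reads
$$\|d\br(e)+t\nu\|=\|d\br(e)\|+O(t^2).$$
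So $d\br(e)\perp\nu$. The principal vectors lie in finitely many proper subspaces, so by continuity this holds for all $e\in H$.

\smallskip
{\em Step 2: parallel transport preserves the norms $|\cdot|_a$.} Let $q(t)$ be parallel along a smooth curve $a(t)$, and put $x(t)=d\br_{a(t)}q(t)$. By \eqref{eq:gaussformula}, $x'(t)$ is a multiple of $\nu(a(t))$. Step 1 gives $\|x(s)\|\ge\|x(t)\|-O(|s-t|^2)$, uniformly on compact intervals. Exchanging $s$ and $t$, we conclude that $\|x(t)\|$ is constant.

\smallskip
{\em Step 3: the norms $|\cdot|_a$ are Euclidean for all $a$ in some open set.} Define the operator $S$ and the functional $\tau$ by $\partial_p\nu=-d\br(Sp)+\tau(p)\nu$. Differentiating \eqref{eq:gaussformula} once more gives the Gauss equation for the curvature $R$ of $\nabla$ (see \cite[Chapter II]{NS}):
$$R(p,q)w=h(q,w)\,Sp-h(p,w)\,Sq .$$

Suppose that $S=0$ on $\Omega$. Then the line $\IR\nu$ is constant. By Lemma~\ref{l:forms}(2), the union of the hyperplanes $T_a$ has interior points, so it contains a segment parallel to $\nu$. By Step 1, the norm is constant on this segment, contrary to (S2). Hence $S\ne0$ on some open ball $\Omega'\subset\Omega$.

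Fix $a\in\Omega'$, and let $\mathcal G$ be the compact group of linear isometries of $(H,|\cdot|_a)$. Curvature operators are infinitesimal parallel transports around small parallelograms. By Step 2, all $R(p,q)$ therefore belong to the Lie algebra of $\mathcal G$. Choose a $\mathcal G$-invariant inner product on $H$ and write $h(p,w)=\langle Jp,w\rangle$, where $J$ is invertible. For linearly independent $p,q$ the operator
$$R(p,q):w\mapsto\langle Jq,w\rangle Sp-\langle Jp,w\rangle Sq$$
is skew-symmetric and vanishes on the orthogonal complement of $\lin\{Jp,Jq\}$. So it is a multiple of
\begin{equation}\label{eq:wedge}
w\mapsto\langle Jq,w\rangle Jp-\langle Jp,w\rangle Jq .
\end{equation}
It follows that every non-zero $p$ is an eigenvector of $J^{-1}S$. Thus $S=\lambda J$, and $\lambda\ne0$. The Lie algebra of $\mathcal G$ then contains all the operators \eqref{eq:wedge}, which span the space of skew-symmetric operators. So $\mathcal G$ contains all rotations, and $|\cdot|_a$ is Euclidean.

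\smallskip
{\em Step 4.} By Step 3, the norms of $X$ and $Y$ are Euclidean on $T_a$ and $\tilde T_a$ for all $a\in\Omega'$. These two families of hyperplanes are open. Fix $a\in\Omega'$, and let $Q$ and $\tilde Q$ be the forms given by Lemma~\ref{l:quad} for $T_a$ and $\tilde T_a$. The form $Q$ is non-degenerate, since otherwise the norm of $X$ would be constant on a segment parallel to a vector in its kernel.

Chords joining points close to $a$ are almost tangent, so
$$Q(\br(b)-\br(b'))=\tilde Q(\tr(b)-\tr(b'))$$
for all $b,b'$ in a neighborhood $\Omega''$ of $a$. Put $x_b=\br(b)-\br(a)$ and $y_b=\tr(b)-\tr(a)$. For the associated bilinear forms we get $Q(x_b,x_{b'})=\tilde Q(y_b,y_{b'})$.

Choose $b_1,\dots,b_n\in\Omega''$ such that the vectors $x_{b_i}$ form a basis of $X$. Their Gram matrix is non-singular. Hence the vectors $y_{b_i}$ form a basis of $Y$, the form $\tilde Q$ is non-degenerate, and the linear map $L$ with $Lx_{b_i}=y_{b_i}$ carries $Q$ to $\tilde Q$. For $b\in\Omega''$ we have $\tilde Q(y_b-Lx_b,y_{b_i})=0$ for all $i$, so $y_b=Lx_b$. Thus $f$ is affine on $\br(\Omega'')$.
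\end{proof}

\section{A non-affine isometry of an arc, and other examples}\label{s:ex}

\begin{proposition}\label{p:arc}
There is a norm on $\IR^2$ whose unit sphere is a $C^\infty$ curve of positive curvature and contains an open arc admitting a non-affine isometry onto itself.
\end{proposition}

\begin{proof}
Consider the parabolic arcs
$$\alpha=\{(s,s^2-1):|s|\le\e\},\qquad \beta=\{(s,2s^2-2s):|s-1|\le\e\},$$
centered at $(0,-1)$ and $(1,0)$. Their tangent lines at these points are given by $-y=1$ and $x-y/2=1$. The functional $-y$ equals $0$ at the center of $\beta$, and $x-y/2$ equals $1/2$ at the center of $\alpha$. So for small $\e$ the four arcs $\pm\alpha,\pm\beta$ are in strictly convex position: the tangent line at any of their points leaves all their other points strictly on the side of the origin.

Consecutive arcs can therefore be joined by $C^\infty$ arcs of positive curvature. Indeed, when a joining arc is written as a graph, one has to choose a positive second derivative with prescribed germs at the endpoints and prescribed zeroth and first moments. Strictly convex position is exactly the condition for this to be possible. Making the choices centrally symmetric, we obtain the unit sphere of a norm.

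If $x>0$ and $|y/x|$ is small, the ray through $(x,y)$ meets $\beta$ at the parameter $s=1+y/(2x)$. Hence
$$\|(x,y)\|=\frac{|x|}{1+y/(2x)}\qquad\mbox{whenever $|y/x|$ is small.}$$
Parameterize $\alpha$ by $\mathbf c(t)=(t-1,(t-1)^2-1)$. Then $\mathbf c(t)-\mathbf c(t')=(t-t')\cdot(1,t+t'-2)$, and for $t,t'$ close to $1$,
$$\|\mathbf c(t)-\mathbf c(t')\|=\frac{2|t-t'|}{t+t'}.$$
This expression does not change when $t,t'$ are replaced by $1/t,1/t'$. For $\lambda>1$ close to $1$, the map $\mathbf c(t)\mapsto\mathbf c(1/t)$ is thus an isometry of the open arc $\{\mathbf c(t):1/\lambda<t<\lambda\}$ onto itself. It is not affine, because $1/t$ is not a polynomial in $t$.
\end{proof}

\begin{example}\label{ex:flat}
Strict convexity cannot be omitted from Theorem~\ref{t:main}. Let $X=\ell_\infty^n$ with $n\ge2$, and let $U=\{(a,1):\|a\|_\infty<1\}$ be an open face of its unit ball. Let $Y$ be $\IR^{n-1}\times\IR$ with the norm $\max\{\|a\|_\infty,\frac12(\|a\|_\infty+|t|)\}$. The non-affine map $(a,1)\mapsto(a,2-\|a\|_\infty)$ is an isometry of $U$ onto an open subset of $S_Y$.
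\end{example}

\begin{example}\label{ex:dim}
The equality of dimensions cannot be omitted from Theorem~\ref{t:hyp}. For any non-affine $1$-Lipschitz function $\psi:\Sigma\to\IR$, the map $x\mapsto(x,\psi(x))$ is a non-affine isometry of $\Sigma$ into $X\oplus_\infty\IR$.
\end{example}

\begin{example}\label{ex:affine}
The affine extension need not be linear or isometric. Let $X=\IR^{n-1}\times\IR$ be Euclidean. Take a concave decreasing function $\psi:[0,1]\to(0,\infty)$ equal to $\sqrt{1-s^2}-\frac12$ for small $s$. Let $Y$ be the same vector space with the unit ball
$$\{(a,t):\|a\|_2^2+t^2\le1,\ |t|\le\psi(\|a\|_2)\}.$$
The two norms agree on a conical neighborhood of the hyperplane $t=0$. So the translation by $(0,-\frac12)$ maps a small cap of $S_X$ around $(0,1)$ isometrically onto an open subset of $S_Y$.
\end{example}

\section{Proofs of the main results}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:hyp}]
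Suppose that $f$ is not affine. By Proposition~\ref{p:smooth}, the maps $\br$ and $\tr$ are $C^\infty$ in every chart. Choose $\Omega$ as in Lemma~\ref{l:forms}. One of Propositions~\ref{p:prop} and \ref{p:nonprop} applies, so $f$ is affine on a non-empty open subset of $\Sigma$. By Lemma~\ref{l:spread}, $f$ is affine on $\Sigma$, a contradiction.

Thus $f$ has an affine extension. It is bijective by Lemma~\ref{l:spread}, and it is unique because $\Sigma$ lies in no affine hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $n=\dim X$, and let $f$ be an isometry of a non-empty connected open set $U\subseteq S_X$ onto an open subset of $S_Y$. The cone generated by $f(U)$ is open in $Y$ and homeomorphic to the $n$-manifold $(0,\infty)\times U$. So $Y$ is locally compact, hence finite-dimensional, and $\dim Y=n$ by the invariance of domain. Now apply Theorem~\ref{t:hyp} to $\Sigma=U$.
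\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:linear}]
Let $\Lambda$ be the affine bijection extending $f$, and let $L$ be its linear part. We first show that $L$ is an isometry.

In case (1), fix $v\in X\setminus\{0\}$ and put
$$S^+=\{x\in S_X:\|x+tv\|<1\mbox{ for some }t>0\}.$$
The sets $S^+$ and $-S^+$ are open in $S_X$ and disjoint. Being connected and containing two opposite points, $U$ is not covered by them. So some $x\in U$ satisfies $x\perp v$. By (S2), the line $x+\IR v$ meets the unit ball only at $x$. For $0<s<1$ the line $sx+\IR v$ cuts out a non-degenerate chord of $S_X$, whose endpoints tend to $x$ as $s\to1$. For $s$ close to $1$, the map $f$ preserves the distance between these endpoints. Hence $\|Lv\|=\|v\|$.

In case (2), $\|Lv\|=\|v\|$ on an open cone, by \eqref{eq:iso} and Lemma~\ref{l:cone}. Both sides are real-analytic on the connected set $X\setminus\{0\}$, so they agree everywhere.

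It remains to show that $z=\Lambda^{-1}(0)$ is zero. For $x\in U$ we have $\|x-z\|=\|f(x)\|=1$. Choose $x\in U$ at which $N$ is differentiable, and a functional $\xi$ norming $x-z$. Then $\xi$ attains its maximum over $U$ at $x$. So $\xi$ vanishes on the tangent hyperplane $\ker dN(x)$, and $\xi=\pm dN(x)$. The minus sign is impossible, since $dN(x)$ attains a strict maximum over $U$ at $x$. By (S1), $x-z=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
The first statement is Proposition~\ref{p:arc}. The second follows from Proposition~\ref{p:smooth}, which was proved for all $n\ge2$: if $U$ carries a non-affine local isometry, then $U$ is locally the graph of a $C^\infty$ function.
\end{proof}

\end{document}
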